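\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\h}{\mathcal H}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Os}{O_*(1)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}

\begin{document}

\title{The spectrum of a generalized Hilbert matrix on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h_\mu$ be the Hankel matrix formed by the moments of a positive Borel measure $\mu$ on $[0,1)$. We determine the spectrum of $\h_\mu$ on $H^p$, $1\le p<\infty$, for every $\mu$ for which the operator is bounded. If $p>1$, the spectrum, the essential spectrum, the index and the non-real eigenvalues are governed by the decay of the Blaschke products $\det(\lambda-H_n)/\det(\lambda+H_n)$, where $H_n$ are the finite sections of $\h_\mu$. If $p=1$, the spectrum is the union of a disc and the spectrum on $H^2$. We also bound the $H^p$-spectrum of an arbitrary self-adjoint Hankel operator by a level set of a harmonic measure determined by its essential spectrum on $H^2$, and show that this level set is optimal in every case.
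\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\D$ for the unit disc and $H^p$ for its Hardy spaces. A finite positive Borel measure $\mu$ on $[0,1)$, with moments $\mu_n=\int t^n\,d\mu(t)$, gives rise to the Hankel matrix $\h_\mu=(\mu_{n+k})_{n,k\ge0}$, which acts on Taylor coefficients. Lebesgue measure gives the Hilbert matrix $\h$. The measure $\mu$ is a \emph{Carleson measure} if $\mu([t,1))\le C(1-t)$, and a \emph{logarithmic Carleson measure} if $\mu([t,1))\log\frac{e}{1-t}\le C(1-t)$.

The following is due to Widom \cite{Wi} for $p=2$, to Galanopoulos and Pel\'aez \cite{GP} for $p=1$, and to Chatzifountas, Girela and Pel\'aez \cite{CGP} for the other values of $p$.

\begin{other}\label{A}
For $1<p<\infty$, $\h_\mu$ is bounded on $H^p$ if and only if $\mu$ is a Carleson measure. It is bounded on $H^1$ if and only if $\mu$ is a logarithmic Carleson measure. In these cases
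\[
\h_\mu f(z)=\int_{[0,1)}\frac{f(t)}{1-tz}\,d\mu(t),\qquad z\in\D .
\]
\end{other}

This paper is about the spectrum of these operators. We denote by $\sigma(A;X)$ the spectrum of an operator $A$ on a space $X$, and by $\sigma_e(A;X)$ the set of those $\lambda$ for which $\lambda-A$ is not Fredholm. For $1<p<\infty$ we put $p'=p/(p-1)$ and $\theta_p=\min\{1/p,1/p'\}$.

Magnus \cite{Ma} showed that $\sigma(\h;H^2)=[0,\pi]$, and Rosenblum \cite{Ro} diagonalized $\h$. Aleman, Montes-Rodr\'iguez and Sarafoleanu \cite{AMS} described its eigenfunctions. On $H^p$ its spectrum is the lens
\[
\mathcal L_p=\{0\}\cup\{\pi/\sin\pi\xi:\ \theta_p\le\re\xi\le 1/2\};
\]
see Silbermann \cite{Si} and also \cite{Vu}. These results depend on special functions or on the Fredholm theory of piecewise continuous symbols \cite{RS}, and neither is available for a general measure. On Hilbert space, positive Hankel operators are known to behave much like one-dimensional Schr\"odinger operators \cite{Ho,PP,Pu}. For $p\ne2$, we know of no description of the spectrum that applies to a general Carleson measure.

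Let $\mu$ be a Carleson measure, $E_\mu=\sigma_e(\h_\mu;H^2)$ and $\Pi=\{\re\lambda>0\}$. The finite sections $H_n=(\mu_{j+k})_{0\le j,k<n}$ are positive semidefinite, so
\[
B_n(\lambda)=\frac{\det(\lambda-H_n)}{\det(\lambda+H_n)}
\]
is a finite Blaschke product in $\Pi$. For $\lambda\in\Pi\setminus\R$ define
\begin{equation}\label{ab}
\alpha(\lambda)=\liminf_{n/m\to\infty}\frac{\log|B_m(\lambda)/B_n(\lambda)|}{\log(n/m)},\qquad
\beta(\lambda)=\limsup_{n/m\to\infty}\frac{\log|B_m(\lambda)/B_n(\lambda)|}{\log(n/m)},
\end{equation}
where $m\ge1$ is otherwise unrestricted. We shall see that $0\le\alpha\le\beta\le1/2$, and that both functions decrease as $|\arg\lambda|$ increases with $|\lambda|$ fixed. For $\lambda>0$ we set
\[
\alpha(\lambda)=\lim_{\varepsilon\downarrow0}\alpha(\lambda e^{i\varepsilon}),\qquad
\beta(\lambda)=\begin{cases}\lim_{\varepsilon\downarrow0}\beta(\lambda e^{i\varepsilon}),&\lambda\notin E_\mu,\\ 1/2,&\lambda\in E_\mu.\end{cases}
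\]
These two functions do not involve $p$. Our main result says that they describe $\h_\mu$ on all the spaces $H^p$ at once.

\begin{theorem}\label{main}
Let $\mu$ be a Carleson measure on $[0,1)$ and let $1<p<\infty$.
\begin{itemize}
\item[(i)] $\sigma(\h_\mu;H^p)=\sigma(\h_\mu;H^2)\cup\{\lambda\in\Pi:\ \beta(\lambda)\ge\theta_p\}$.
\item[(ii)] $\sigma_e(\h_\mu;H^p)=\{0\}\cup\{\lambda\in\Pi:\ \alpha(\lambda)\le\theta_p\le\beta(\lambda)\}$.
\item[(iii)] If $\alpha(\lambda)>\theta_p$, then $\lambda-\h_\mu$ is onto with one-dimensional kernel when $p<2$, and one-to-one with range of codimension one when $p>2$. At all other points outside the essential spectrum the index is zero.
\item[(iv)] A point $\lambda\in\Pi\setminus\R$ is an eigenvalue of $\h_\mu$ on $H^p$ if and only if
\[
\sum_{n\ge1}n^{p-2}|B_n(\lambda)|^p<\infty .
\]
The eigenspace of any eigenvalue $\lambda\neq0$ is spanned by
\[
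\frac{1-(1+z)h_\lambda(z)}{1-z},\qquad\text{where}\quad h_\lambda=(\lambda+\h_\mu)^{-1}\int\frac{d\mu(t)}{(1+t)(1-tz)}\in H^2 .
\]
\end{itemize}
\end{theorem}

For Lebesgue measure, Szeg\H o's limit theorem gives $\alpha(\lambda)=\beta(\lambda)=\re\xi$ at $\lambda=\pi/\sin\pi\xi$, $0<\re\xi<1/2$, and (i) yields $\mathcal L_p$.

\begin{corollary}\label{cor}
Let $\mu$ be a Carleson measure and let
\[
D=\limsup_{n/m\to\infty}\frac{\mu_m+\dots+\mu_{n-1}}{\log(n/m)}.
\]
Then $\sigma(\h_\mu;H^p)$ is the same for all $p\in(1,\infty)$ if and only if $D=0$. The spectral radius $r_p$ of $\h_\mu$ on $H^p$ satisfies $r_p/p\to D$ as $p\to\infty$.
\end{corollary}

A measure with $\h_\mu$ bounded on $H^1$ has $D=0$. Nevertheless, its spectrum can grow at $p=1$.

\begin{theorem}\label{one}
Let $\mu$ be a logarithmic Carleson measure on $[0,1)$ and let
\[
\kappa=\limsup_{\log n/\log m\to\infty}\frac{\mu_m+\dots+\mu_{n-1}}{\log(\log n/\log m)}\qquad(m\ge2).
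\]
Then $\sigma(\h_\mu;H^1)=\sigma(\h_\mu;H^2)\cup\{\lambda:\ |\lambda-\kappa/2|\le\kappa/2\}$.
\end{theorem}

Next we ask how large the spectrum on $H^p$ can be when the spectrum on $H^2$ is known. The answer does not require positivity. For a compact set $E\subset[0,\infty)$, let $\omega_E$ be the harmonic measure of $E$ in $\Pi\setminus E$, extended by $1$ on $E\cap\Pi$, and put
\[
\Lambda_p(E)=\{0\}\cup\{\lambda\in\Pi:\ \omega_E(\lambda)\ge2\theta_p\}.
\]

\begin{theorem}\label{univ}
Let $1<p<\infty$, let $H$ be any Hankel matrix which is bounded on $H^2$, and let $E=\sigma_e(|H|;H^2)$, where $|H|=(H^*H)^{1/2}$.
\begin{itemize}
\item[(i)] $\lambda^2-H^*H$ is invertible on $H^p$ for every $\lambda\in\overline\Pi$ which is not in $\Lambda_p(E)\cup\sigma(|H|;H^2)$.
\item[(ii)] If $H$ is self-adjoint, then
\[
\sigma(H;H^p)\subset\sigma(H;H^2)\cup\Lambda_p(E)\cup(-\Lambda_p(E)).
\]
If $H=\h_\mu$, the set $-\Lambda_p(E)$ can be omitted.
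\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
For every compact set $E$ with $0\in E\subset[0,\infty)$ there is a Carleson measure $\mu$ on $[0,1)$ such that $E_\mu=E$ and
\[
\sigma(\h_\mu;H^p)=\sigma(\h_\mu;H^2)\cup\Lambda_p(E),\qquad 1<p<\infty .
\]
\end{theorem}

Since $\Lambda_p([0,\pi])=\mathcal L_p$, the Hilbert matrix is extremal: every self-adjoint Hankel matrix of norm at most $\pi$ on $H^2$ has its $H^p$-spectrum in $\mathcal L_p\cup(-\mathcal L_p)$. It also follows that $E_\mu=E$ forces the spectrum to be independent of $p\in(1,\infty)$ exactly when $E$ has logarithmic capacity zero. In Section~\ref{further} we extend Theorem~\ref{main} to $\ell^p$ and to Bergman spaces, and we find the $H^p$-spectrum of every bounded positive Hankel matrix.

The algebraic tools come from earlier work. The logarithmic variable is standard for positive Hankel operators \cite{Wi,PP}. The rank-one commutation relation \eqref{comm} is the Lyapunov equation of \cite{MPT}. Lemma~\ref{alg}(i) is a form of an identity of Tracy and Widom \cite{TW}, and \eqref{sato} is Sato's formula from soliton theory. Pushnitski \cite{Pu} used the quotient $\det(I-H/\lambda)/\det(I+H/\lambda)$ for trace class operators, as well as the argument of Lemma~\ref{alg}(ii) and norm continuity in a weight.

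The main new step is Proposition~\ref{key}. It gives estimates for the solutions and for the resolvent kernel in terms of the eigenvalues of truncations, with errors that are uniform over all intervals. It plays the part of the Thouless formula \cite{Th}, and needs no ergodicity or regularity of $\mu$. Its error terms are integrable across the real axis, which allows us to treat real $\lambda$ too.

As usual, $C$ stands for a positive constant which may vary from line to line.

\section{Preliminary results}

Throughout this section $\mu$ is a Carleson measure, $\lambda\ne0$, and $w=1/\lambda$.

\subsection{A model on the half-line}
We use the following standard fact; see \cite{Ba}.

\begin{other}\label{B}
Let $T:X_1\to X_2$ and $S:X_2\to X_1$ be bounded operators between Banach spaces and let $\lambda\neq0$. Then $\lambda-ST$ is Fredholm if and only if $\lambda-TS$ is, and in that case their cokernels have the same dimension. In any case $S$ maps $\ker(\lambda-TS)$ bijectively onto $\ker(\lambda-ST)$.
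\end{other}

Put $t=\tanh(x/2)$, and let $\nu$ be the measure on $[0,\infty)$ which corresponds to $2\,d\mu(t)/(1-t^2)$. The Carleson condition says that $M=\sup_x\nu([x,x+1])<\infty$. Define
\[
k(x)=\frac1{2\cosh(x/2)},\qquad KF(x)=\int k(x-y)F(y)\,d\nu(y),\qquad k_y(x)=k(x-y).
\]
Let $X_{q,\gamma}$ be the space of those $F$ with $e^{\gamma x}F\in L^q(\nu)$. For $1<q<\infty$, its dual under $\langle F,G\rangle=\int FG\,d\nu$ is $X_{q',-\gamma}$. We write $F\otimes G$ for the operator $\langle\cdot,G\rangle F$.

Young's inequality, applied to the norms on unit intervals, shows that a kernel with
\begin{equation}\label{schur}
|Q(x,y)|\le Ce^{-\gamma(x-y)-\varepsilon|x-y|}
\end{equation}
for some $\varepsilon>0$ is bounded on $X_{q,\gamma}$. In fact the sequence $\sup_{j\le x\le j+1}e^{\gamma x}|QF(x)|$ has $\ell^q$-norm at most $C\|F\|$. This applies to $K$ if $|\gamma|<1/2$. It also shows that $e^{\gamma x}Ke^{-\gamma x}$ is norm continuous in $\gamma\in(-1/2,1/2)$ on $L^q(\nu)$.

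Let
\[
Tf(x)=\frac{f(t)}{\cosh(x/2)},\qquad SF(z)=\int\frac{\cosh(x/2)F(x)}{1-tz}\,d\mu(t).
\]
With $\gamma=1/2-1/p$, we have $\|Tf\|_{X_{p,\gamma}}\asymp\|f\|_{L^p(\mu)}$. So $T:H^p\to X_{p,\gamma}$ is bounded by Carleson's theorem, and $S:X_{p,\gamma}\to H^p$ is bounded by duality. Theorem~\ref{A} and the addition formula for $\cosh$ give
\begin{equation}\label{fact}
ST=\h_\mu,\qquad TS=K .
\end{equation}
In particular, $K$ is a positive operator on $L^2=L^2(\nu)$. Its spectrum $\sigma(K)$ and its essential spectrum on $L^2$ agree, away from $0$, with those of $\h_\mu$ on $H^2$.

The function $KF$ is defined and continuous on all of $[0,\infty)$. If $F_0$ is continuous, we identify a solution of $(I-wK)F=F_0$ with the continuous function $F_0+wKF$.

Let $u(x)=e^{-x/2}$ and let $W$ be multiplication by $e^{-x}$. We have $(W+e^{-y})k_y=u(y)u$, that is, $WK+KW=u\otimes u$. Hence
\begin{equation}\label{comm}
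(I+wK)WF=W(I-wK)F+w\langle F,u\rangle u
\end{equation}
at every point, whenever $F=O(e^{cx})$ with $c<1/2$. Whenever the inverses exist on $L^2$, put
\begin{gather*}
\psi_\lambda=(I-wK)^{-1}u,\qquad \phi_\lambda(x)=e^x\psi_{-\lambda}(x),\qquad R_\lambda(\cdot,y)=w(I-wK)^{-1}k_y,\\
V_\lambda(x,y)=R_\lambda(x,y)-w\,\psi_\lambda(x)\phi_\lambda(y).
\end{gather*}
Then $(I-wK)^{-1}=I+R_\lambda$. The kernel
\[
R_\lambda(x,y)=wk(x-y)+w\langle(\lambda-K)^{-1}k_y,k_x\rangle
\]
is symmetric and continuous, and $|R_\lambda(x,y)|\le C|w|(1+|\im\lambda|^{-1})$.

\begin{lemma}\label{alg}
\begin{itemize}
\item[(i)] If $\lambda\notin\R$ and $x\ne y$, then
\[
V_\lambda(x,y)=w\,\frac{\psi_\lambda(x)\phi_\lambda(y)-\psi_\lambda(y)\phi_\lambda(x)}{e^{2(x-y)}-1}.
\]
\item[(ii)] If $\lambda\in\Pi$, $|\gamma|<1/2$, $F\in X_{q,\gamma}$ and $KF=\lambda F$, then $F=w\langle F,u\rangle\phi_\lambda$.
\item[(iii)] If $\lambda\in\Pi$ and $\phi_\lambda=O(e^{cx})$ with $c<1/2$, then $K\phi_\lambda=\lambda\phi_\lambda$ and $w\langle\phi_\lambda,u\rangle=1$.
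\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $F=R_\lambda(\cdot,y)$ in \eqref{comm}. As $\langle F,u\rangle=\psi_\lambda(y)-u(y)$, the right-hand side is $w\psi_\lambda(y)u-we^{-y}k_y$. Therefore
\[
e^{-x}R_\lambda(x,y)=w\psi_{-\lambda}(x)\psi_\lambda(y)+e^{-y}R_{-\lambda}(x,y).
\]
We eliminate $R_{-\lambda}$ between this identity and the one for $-\lambda$, and obtain
\[
(e^{2x}-e^{2y})R_\lambda(x,y)=w\bigl(e^{2x}\psi_\lambda(x)\phi_\lambda(y)-e^{2y}\psi_\lambda(y)\phi_\lambda(x)\bigr).
\]
This is (i).

(ii) We have $F=wKF=O(e^{-\gamma x})$, so $WF\in L^2$. By \eqref{comm}, $(I+wK)WF=w\langle F,u\rangle u$, and $I+wK$ is invertible on $L^2$.

(iii) By \eqref{comm}, $(I-wK)\phi_\lambda=(1-w\langle\phi_\lambda,u\rangle)e^{x/2}$. The left-hand side is $o(e^{x/2})$, so both sides vanish.
\end{proof}

\subsection{Determinants of truncations}
Consider a family of real functions of $\lambda\in\C\setminus\R$, depending on parameters such as points, intervals or integers. We say that it is $\Os$ if it has both of the following properties:
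\begin{itemize}
\item it is uniformly bounded on each compact subset of $\C\setminus\R$;
\item it is uniformly bounded in $L^1$, with respect to area, on each compact subset of $\C\setminus\{0\}$.
\end{itemize}
This class is closed under sums and maxima. By Fatou's lemma the bounds pass to pointwise limits. In this subsection, all the bounds depend on $\nu$ only through $M$. We write $\|\cdot\|_1$ for the trace norm.

\begin{lemma}\label{trace}
Let $b\ge0$. Then $\|\chi_{[0,b)}K\chi_{[b,\infty)}\|_1\le C$. If $|m(y)|\le Ce^{-|y-b|}$, then $\|mK\|_1\le C$.
\end{lemma}

\begin{proof}
It suffices to show that $\|\chi_IK\chi_J\|_1\le Ce^{-\dist(I,J)/2}$ for intervals of length one. If $\dist(I,J)<1$, this follows from positivity, because $\tr\chi_IK\chi_I=\nu(I)/2$. Otherwise, the series $k(x-y)=\sum_{j\ge0}(-1)^je^{-(j+1/2)|x-y|}$ writes $\chi_IK\chi_J$ as a sum of operators of rank one with norms at most $Me^{-(j+1/2)\dist(I,J)}$.
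\end{proof}

\begin{lemma}\label{det}
Let $A_0,A_1$ be positive trace class operators of norm at most $C$, and let $J_0,J_1$ be self-adjoint contractions. Suppose that $A_0=A_1$ or $J_0=J_1$, and that $\|J_1A_1-J_0A_0\|_1\le C$. Then
\[
\log|\det(I-wJ_1A_1)|=\log|\det(I-wJ_0A_0)|+\Os .
\]
\end{lemma}

\begin{proof}
Let $Z=J_1A_1-J_0A_0$. Every operator on the segment from $J_0A_0$ to $J_1A_1$ is a product $JA$ of the same kind, and
\[
(I-wJA)^{-1}=I+JA^{1/2}(\lambda-A^{1/2}JA^{1/2})^{-1}A^{1/2}.
\]
By the spectral theorem, the derivative of $\log\det(I-wJA)$ along the segment is
\[
-w\tr\bigl((I-wJA)^{-1}Z\bigr)=-w\Bigl(\tr Z+\int_\R\frac{d\xi(s)}{\lambda-s}\Bigr),
\]
where $\xi$ is a complex measure of variation at most $\|A\|\|Z\|_1$. The modulus of this expression is $\Os$, since $|\lambda-s|^{-1}$ is locally integrable in the plane uniformly in $s$. Now integrate along the segment.
\end{proof}

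For an interval $I=[a,b)\subset[0,\infty)$ of finite length $|I|$, let $K_I=\chi_IK\chi_I$, and let $s_j(I)$ be its eigenvalues. Define
\[
g(\lambda,s)=\log\Bigl|\frac{\lambda+s}{\lambda-s}\Bigr|,\qquad
G_I(\lambda)=\sum_jg(\lambda,s_j(I))=\log\Bigl|\frac{\det(I+wK_I)}{\det(I-wK_I)}\Bigr|,
\]
and $L_I=|I|/2-G_I$. The function $g$ is the Green function of $\Pi$. Thus $G_I\ge0$ in $\Pi$, and $G_I(-\lambda)=-G_I(\lambda)$.

\begin{proposition}\label{key}
The following estimates hold.
\begin{itemize}
\item[(i)] $G_{[a,c)}=G_{[a,b)}+G_{[b,c)}+\Os$ for $a\le b\le c$.
\item[(ii)] $\log|B_n|=-G_{[0,\log n)}+\Os$.
\item[(iii)] $|G_I|\le|I|/2+\Os$.
\item[(iv)] $\log|\psi_\lambda(x)|=-L_{[0,x)}+\Os$ and $\log|\phi_\lambda(x)|=L_{[0,x)}+\Os$.
\item[(v)] If $y\le x$ and $I=[y,x)$, then
\begin{gather*}
\log|R_\lambda(x,y)|\le-L_I+\Os,\\
\log|V_\lambda(y,x)|\le L_I+\Os,\qquad \log|V_\lambda(x,y)|\le-|I|+\Os .
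\end{gather*}
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from Lemmas~\ref{trace} and~\ref{det}.

(ii) Let $P_n$ be the projection onto the polynomials of degree less than $n$. The non-zero eigenvalues of $H_n$ are those of $TP_nS=K-t^nKt^n$, where $t=\tanh(x/2)$. Since $e^{-x}\le1-t\le2e^{-x}$, we have
\begin{equation}\label{tn}
|t^n-\chi_{[\log n,\infty)}(x)|\le2e^{-|x-\log n|}.
\end{equation}
By Lemma~\ref{trace}, $\|TP_nS-K_{[0,\log n)}\|_1\le C$. Now apply Lemma~\ref{det}.

For (iii) and (iv), suppose first that $\nu$ has bounded support, so that $K$ is of trace class. Fix $x\ge0$ and put
\[
b_x(y)=\frac{e^{-x}-e^{-y}}{e^{-x}+e^{-y}}=\tanh\frac{y-x}2 .
\]
The relation $WK+KW=u\otimes u$ gives $(e^{-x}+W)K=Kb_x(e^{-x}+W)+u\otimes u$. Also $(e^{-x}+W)^{-1}u=e^{x/2}k_x$. Hence $Kb_x$ is similar to $K-e^{x/2}k_x\otimes u$. The formula for the determinant of a rank-one perturbation gives
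\begin{equation}\label{sato}
\frac{\det(I-wb_xK)}{\det(I-wK)}=1+we^{x/2}\langle k_x,\psi_\lambda\rangle=e^{x/2}\psi_\lambda(x).
\end{equation}

(iii) Apply \eqref{sato} to the restriction of $\nu$ to $I$, and let $x\to\infty$. On $I$ we have $b_x\to-1$ and $e^{x/2}k_x\to1/u$. Therefore
\[
e^{G_I(\lambda)}=\bigl|1+\langle\chi_I/u,(\lambda-K_I)^{-1}\chi_Iu\rangle\bigr|\le1+Ce^{|I|/2}/|\im\lambda| .
\]
The function $\log(1+C/|\im\lambda|)$ is $\Os$, and we may replace $\lambda$ by $-\lambda$.

(iv) Let $\nu$ be carried by $[0,N)$ with $N>x$, and let $J=\chi_{[x,N)}-\chi_{[0,x)}$. Then $|b_x(y)-J(y)|\le2e^{-|y-x|}$ on $[0,N)$. By Lemmas~\ref{trace} and~\ref{det}, we may replace $b_x$ by $J$ in \eqref{sato}, and then $K$ by $K_{[0,x)}+K_{[x,N)}$ in both determinants. These changes cost $\Os$ in the logarithm of the modulus. The quotient becomes
\[
\frac{\det(I+wK_{[0,x)})\det(I-wK_{[x,N)})}{\det(I-wK_{[0,x)})\det(I-wK_{[x,N)})},
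\]
whose modulus is $e^{G_{[0,x)}}$. This proves the estimate for $\psi_\lambda$.

For a general $\nu$, let a superscript $N$ refer to its restriction to $[0,N)$. Since $K_{[0,N)}\to K$ strongly, we have $\psi^N_\lambda\to\psi_\lambda$ and $R^N_\lambda\to R_\lambda$ pointwise for $\lambda\notin\R$. So the estimate persists. Applied at $-\lambda$, it gives the estimate for $\phi_\lambda$.

(v) By (i) and (iv),
\begin{equation}\label{prod}
\log|\psi_\lambda(x)\phi_\lambda(y)|=-L_I+\Os,\qquad\log|\psi_\lambda(y)\phi_\lambda(x)|=L_I+\Os .
\end{equation}
By (iii), $\Os\le L_I\le|I|+\Os$. If $|I|\ge1$, the bounds for $V_\lambda$ follow from Lemma~\ref{alg}(i), and the bound for $R_\lambda$ follows from $R_\lambda(x,y)=V_\lambda(x,y)+w\psi_\lambda(x)\phi_\lambda(y)$. If $|I|<1$, all three follow from \eqref{prod} and $|R_\lambda|\le C|w|(1+|\im\lambda|^{-1})$.
\end{proof}

Parts (i)--(iii) show that, for $\lambda\in\Pi\setminus\R$,
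\begin{equation}\label{abG}
\alpha(\lambda)=\liminf_{|I|\to\infty}\frac{G_I(\lambda)}{|I|},\qquad\beta(\lambda)=\limsup_{|I|\to\infty}\frac{G_I(\lambda)}{|I|}.
\end{equation}
Hence $0\le\alpha\le\beta\le1/2$. The monotonicity in $|\arg\lambda|$ stated after \eqref{ab} is inherited from $g$.

\subsection{Crossing the real axis}
For $\lambda_0>0$ and $0<\rho<1$, let $\Delta_\rho$ be the disc $\{|\lambda-\lambda_0|<\rho|\lambda+\lambda_0|\}$.

\begin{lemma}\label{cross}
Consider a family of non-negative subharmonic functions $v$ on $\Delta_\rho$, each associated with an interval $I$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $v\le G_I+\Os$ and $c>\beta(\lambda_0)$;
\item[(ii)] $v\le L_I+\Os$ and $c>1/2-\alpha(\lambda_0e^{2i\arctan\rho})$.
\end{itemize}
Then there are $C$ and $\delta>0$ such that $v\le c|I|+C$ on $\Delta_{\delta\rho}$ for every member of the family.
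\end{lemma}

\begin{proof}
We use the variable $\zeta=(\lambda-\lambda_0)/(\lambda+\lambda_0)$, and write $\mathcal M$ for the area mean over $|\zeta|<\rho$. The point $\lambda_\tau=\lambda_0e^{2i\arctan\tau}$ corresponds to $\zeta=i\tau$.

Let $s>0$ and $a=|s-\lambda_0|/(s+\lambda_0)$. The mean of $g(\cdot,s)$ on $|\zeta|=r$ is $-\log\max\{a,r\}$. Therefore
\[
-\log\max\{a,\rho\}\le\mathcal Mg(\cdot,s)\le-\log\max\{a,\rho/2\}.
\]
On the other hand,
\[
g(\lambda_\tau,s)=\frac12\log\frac{1+a^2\tau^2}{a^2+\tau^2}\le-\log\max\{a,\tau\}.
\]
This quantity decreases in $a$. Its quotient by $\log(1/a)$ tends to $1$ as $\tau\to0$, uniformly for $\rho/2\le a<1$. So for each $\eta>0$ there is $\tau>0$ such that
\[
G_I(\lambda_\rho)\le\mathcal MG_I\le(1+\eta)G_I(\lambda_\tau)\qquad\text{for all }I.
\]
By \eqref{abG} and $\beta(\lambda_\tau)\le\beta(\lambda_0)$, in either case we get $\mathcal Mv\le c'|I|+C$ for some $0<c'<c$. Finally, $v\le(1-\delta)^{-2}\mathcal Mv$ on $\Delta_{\delta\rho}$, because $v$ is non-negative and subharmonic.
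\end{proof}

\section{Proofs of the main results. Case $p>1$}

We set $\alpha=\beta=0$ outside $\Pi$. Theorem~\ref{main} will be deduced from the next result.

\begin{proposition}\label{model}
Let $1<q<\infty$, $|\gamma|<1/2$, $\theta=1/2-|\gamma|$, $X=X_{q,\gamma}$ and $\lambda\ne0$.
\begin{itemize}
\item[(a)] If $\beta(\lambda)<\theta$, then $\lambda-K$ is Fredholm of index zero on $X$. It is invertible if and only if $\lambda\notin\sigma(K)$.
\item[(b)] If $\alpha(\lambda)>\theta$, then $\lambda-K$ is one-to-one with range of codimension one when $\gamma>0$, and onto with one-dimensional kernel when $\gamma<0$.
\item[(c)] If $\lambda-K$ is Fredholm on $X$, then $\beta(\lambda)<\theta$ or $\alpha(\lambda)>\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
The transpose of $K$ on $X$ is $K$ on $X^*=X_{q',-\gamma}$. So we may assume that $\gamma>0$, or that $\gamma=0$ and $q\le2$. The remark after \eqref{schur} then gives
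\begin{equation}\label{smooth}
KX\subset L^2\cap X^*,\qquad KL^2\subset X^* .
\end{equation}

\emph{Proof of (a).} Let $\lambda\notin\R$. By Proposition~\ref{key}(v) and \eqref{abG}, or by $G_I\le0$ if $\lambda\notin\Pi$, there is $\varepsilon>0$ such that
\begin{equation}\label{Rb}
|R_\lambda(x,y)|\le Ce^{-(\gamma+\varepsilon)|x-y|}.
\end{equation}
Hence $I+R_\lambda$ is bounded on $X$. It is a two-sided inverse of $I-wK$ on the dense subspace $X\cap L^2$, and so on $X$.

At a point $\lambda_0<0$, the function $\log^+|e^{|x-y|/2}R_\lambda(x,y)|$ is subharmonic and $\Os$ in a disc around $\lambda_0$. The sub-mean value inequality gives \eqref{Rb} at $\lambda_0$, and we conclude in the same way.

Now let $\lambda_0>0$ and $\beta(\lambda_0)<\theta$. Then $\lambda_0\notin E_\mu$. So $\lambda_0$ is a regular point or an isolated eigenvalue of finite multiplicity of $K$ on $L^2$, and $(\lambda-\lambda_0)R_\lambda(x,y)$ is analytic in some fixed disc $\Delta_\rho$. Apply Lemma~\ref{cross}(i) to
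\[
v(\lambda)=\log^+|(\lambda-\lambda_0)e^{|x-y|/2}R_\lambda(x,y)|,\qquad\beta(\lambda_0)<c<\theta .
\]
It gives \eqref{Rb} at every point of a punctured neighbourhood of $\lambda_0$, so $\lambda-K$ is invertible on $X$ there. The Riesz projections of $K$ at $\lambda_0$ in $X$ and in $L^2$ agree on $X\cap L^2$, which is dense in both spaces. They therefore have the same finite rank, and (a) follows.

\emph{Proof of (b).} Here $\gamma>0$, since $\alpha\le1/2$. Let $\lambda\notin\R$. By \eqref{abG}, $L_I\le(\gamma-\varepsilon)|I|+C$ for some $\varepsilon>0$. Proposition~\ref{key}(iv) shows that $\phi_\lambda\in X^*$, and Lemma~\ref{alg}(iii) shows that $\phi_\lambda$ is a non-zero element of the kernel of the transpose.

By Proposition~\ref{key}(v), $V_\lambda$ satisfies \eqref{schur}. On $X\cap L^2$ we have $I+V_\lambda=(I-wK)^{-1}-w\psi_\lambda\otimes\phi_\lambda$. Consequently, on $X$,
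\begin{equation}\label{left}
(I+V_\lambda)(I-wK)=I,\qquad(I-wK)(I+V_\lambda)=I-w\,u\otimes\phi_\lambda .
\end{equation}
Thus $I-wK$ is one-to-one, and its range is the annihilator of $\phi_\lambda$.

Now let $\lambda_0>0$ and $\alpha(\lambda_0)>\theta$. We return to the restriction of $\nu$ to $[0,N)$, with $N>x,y$. For this measure, $\phi^N_\lambda$ is analytic in $\Pi$, and $\psi^N_\lambda$ is meromorphic in $\Pi$ with at most simple poles. The residue of $\psi_\lambda^N$ at a pole $\lambda_1$ is an eigenfunction, so it is a multiple of $\phi^N_{\lambda_1}$ by Lemma~\ref{alg}(ii). The poles therefore cancel in the formula of Lemma~\ref{alg}(i), and $V^N_\lambda(x,y)$ is analytic in $\Pi$ for $x\ne y$.

Let $y<x$, and choose $\rho$ with $\alpha(\lambda_0e^{2i\arctan\rho})>\theta$. The bounds of Proposition~\ref{key}(v) hold for $V^N_\lambda$ uniformly in $N$. Apply Lemma~\ref{cross}(ii) to $\log^+|V_\lambda^N(y,x)|$, and the sub-mean value inequality to $\log^+|e^{x-y}V^N_\lambda(x,y)|$. We obtain $c<\gamma$ such that
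\[
|V^N_\lambda(y,x)|\le Ce^{c(x-y)},\qquad|V^N_\lambda(x,y)|\le Ce^{-(x-y)}
\]
in a fixed neighbourhood of $\lambda_0$.

Let $N\to\infty$, and use continuity on the diagonal. It follows that $V_\lambda$ is bounded on $X$ uniformly for non-real $\lambda$ near $\lambda_0$. The identities \eqref{left} hold at $\lambda_0e^{i\varepsilon}$ for small $\varepsilon>0$. Letting $\varepsilon\to0$, we see that $\lambda_0-K$ is bounded below on $X$. By the stability of the index of semi-Fredholm operators, its index is $-1$.

\emph{Proof of (c) for $\lambda\in\Pi\setminus\R$.} By \eqref{smooth}, $I-wK$ is one-to-one on $X$. By Lemma~\ref{alg}(ii), the kernel of its transpose has dimension at most one. So the index is $0$ or $-1$.

Suppose that the index is $0$. By norm continuity, $I-wK$ is invertible on $X_{q,\gamma'}$ for some $\gamma'\in(\gamma,1/2)$. The solution of $(I-wK)F=wk_y$ in this space lies in $L^2$, so it is $R_\lambda(\cdot,y)$. The norm of $k_y$ in $X_{q,\gamma'}$ is at most $Ce^{\gamma'y}$. From $F=wk_y+wKF$ we get
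\[
|R_\lambda(x,y)|\le Ce^{-\gamma'(x-y)} .
\]
For $y\le x$ and $I=[y,x)$, \eqref{prod} and Proposition~\ref{key}(v) now give
\begin{equation}\label{low}
e^{-L_I}\le C\bigl(|R_\lambda(x,y)|+|V_\lambda(x,y)|\bigr)\le C\bigl(|R_\lambda(x,y)|+e^{-|I|}\bigr).
\end{equation}
Hence $\beta(\lambda)\le1/2-\gamma'<\theta$. Taking $X=L^2$, we see that $\beta(\lambda)<1/2$ always holds for non-real $\lambda$. This settles the case $\gamma=0$.

Suppose that $\gamma>0$ and the index is $-1$. For some $\gamma'\in(0,\gamma)$, the operator $I-wK$ is one-to-one with index $-1$ on $X'=X_{q,\gamma'}$. By Lemma~\ref{alg}(ii), its range is the annihilator of $\phi_\lambda$, and
\[
\phi_\lambda=wK\phi_\lambda=O(e^{\gamma'x}),\qquad w\langle\phi_\lambda,u\rangle=1 .
\]
So $F_y=wk_y-w\phi_\lambda(y)u$ belongs to the range. Moreover, $\|F_y\|_{X'}\le Ce^{\gamma'y}$ and $|F_y(x)|\le Ce^{\gamma'(y-x)}$. The preimage of $F_y$ lies in $L^2$, so it is $V_\lambda(\cdot,y)$. As before, we get $|V_\lambda(x,y)|\le Ce^{\gamma'(y-x)}$. Since $R_\lambda$ is bounded, \eqref{prod} gives, for $x\le y$,
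\[
e^{L_{[x,y)}}\le C|\psi_\lambda(x)\phi_\lambda(y)|\le Ce^{\gamma'(y-x)} .
\]
Hence $\alpha(\lambda)\ge1/2-\gamma'>\theta$.

\emph{Proof of (c) at a point $\lambda_0>0$.} The operator $\lambda-K$ is Fredholm on $X_{q,\gamma'}$, with constant index, for $(\lambda,\gamma')$ near $(\lambda_0,\gamma)$. By the non-real case, this index is $-1$ or $0$. If it is $-1$, then $\alpha(\lambda_0)\ge\alpha(\lambda_0e^{i\varepsilon})>\theta$ for small $\varepsilon>0$.

If it is $0$, fix $\gamma'>\gamma$ close to $\gamma$. Then $\beta(\lambda_0e^{i\varepsilon})<1/2-\gamma'$ for all small $\varepsilon>0$. So it only remains to show that $\lambda_0\notin E_\mu$.

By the analytic Fredholm theorem, $\lambda-K$ is invertible on $X$, and hence on $X^*$, in a punctured neighbourhood of $\lambda_0$. The two inverses agree on $X\cap X^*$ by \eqref{smooth}. The Stein--Weiss interpolation theorem gives
\[
\|F\|_{L^2}\le C_\lambda\|(\lambda-K)F\|_{L^2},\qquad F\in X\cap X^* .
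\]
Since $K$ is self-adjoint, the punctured neighbourhood does not meet $\sigma(K)$. By \eqref{smooth}, the eigenspace of $\lambda_0$ in $L^2$ lies in $X^*$, so it is finite-dimensional. Thus $\lambda_0\notin E_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The monomials $z^n$ tend weakly to $0$ in $H^p$, while $\|z^n\|_{L^p(\mu)}\to0$ and hence $\|\h_\mu z^n\|_{H^p}\to0$. So $0\in\sigma_e(\h_\mu;H^p)$. Parts (i)--(iii) now follow from \eqref{fact}, Theorem~\ref{B} and Proposition~\ref{model}, with $q=p$ and $\gamma=1/2-1/p$.

(iv) By (i), non-zero eigenvalues lie in $\Pi$. By Lemma~\ref{alg}(ii), the eigenspace is spanned by the function $f$ with $Tf=\phi_\lambda$. Put $h=wS\psi_{-\lambda}\in H^2$. Then $\psi_{-\lambda}=u-Th$ and $(\lambda+\h_\mu)h=Su$. Since $\cosh(x/2)u(x)=1/(1+t)$ and $e^x=(1+t)/(1-t)$, we obtain $h=h_\lambda$ and the stated formula for $f$.

Let $\lambda\in\Pi\setminus\R$. Proposition~\ref{key} gives $|\phi_\lambda(x)|\asymp n^{1/2}|B_n(\lambda)|$ for $|x-\log n|\le1$. So the series in (iv) converges if and only if the sequence
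\[
\sup_{j\le x\le j+1}e^{\gamma x}|\phi_\lambda(x)|,\qquad j\ge0,
\]
is in $\ell^p$. If it is, then $\phi_\lambda\in X_{p,\gamma}$ is an eigenfunction by Lemma~\ref{alg}(iii). Conversely, if $\lambda$ is an eigenvalue, then $\phi_\lambda=wK\phi_\lambda\in X_{p,\gamma}$, and the sequence is in $\ell^p$ by the remark after \eqref{schur}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{tn},
\begin{equation}\label{mom}
\mu_0+\dots+\mu_{n-1}=\int(1-t^n)\frac{1+t}2\,d\nu=\nu([0,\log n))+O(1).
\end{equation}
As $2\tr K_I=\nu(I)$, we have $D=\limsup_{|I|\to\infty}2\tr K_I/|I|$.

For non-real $\lambda$ and $0\le s\le\|K\|$ we have $g(\lambda,s)\le C_\lambda s$. So $D=0$ implies $\beta=0$ outside $E_\mu$, and then the spectrum does not depend on $p$.

For large $\lambda\in\Pi$, we have $g(\lambda,s)=2s\re w\,(1+O(|w|^2))$ uniformly in $0\le s\le\|K\|$. Hence $\beta(\lambda)=D\re w\,(1+O(|w|^2))$. Theorem~\ref{main}(i) gives $r_p/p\to D$. In particular, the spectrum depends on $p$ if $D>0$.
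\end{proof}

\section{Proofs of the main results. Case $p=1$}

\begin{proof}[Proof of Theorem~\ref{one}]
Now $\nu([x,x+1])\le C/(1+x)$, so $K$ is a Hilbert--Schmidt operator on $L^2$. Put
\[
\varrho_a(x)=(1+x)^ae^{-x/2},\qquad Y=L^1(\varrho_1\,d\nu).
\]
The measure $\log\frac e{1-t}\,d\mu$ is a Carleson measure, and $\|(1-tz)^{-1}\|_{H^1}\le C\log\frac e{1-t}$. Hence $T:H^1\to Y$ and $S:Y\to H^1$ are bounded. By Theorem~\ref{B}, it suffices to study $K$ on $Y$ at points $\lambda\ne0$.

The eigenvalues of the compact operator $\h_\mu$ on $H^2$ are eigenvalues on $H^1$. Also $0\in\sigma(\h_\mu;H^1)$, since $\h_\mu z^n\to0$. So $\sigma(\h_\mu;H^2)\subset\sigma(\h_\mu;H^1)$.

The family $s^{-2}(g(\lambda,s)-2s\re w)$, $0<s\le\|K\|$, is $\Os$, and $\sum_js_j(I)^2\le C$. Therefore
\begin{equation}\label{HS}
G_I(\lambda)=\nu(I)\re w+\Os .
\end{equation}
By \eqref{mom}, $\kappa$ is the upper limit of $\nu([y,x))/\log\frac{1+x}{1+y}$ as $\frac{1+x}{1+y}\to\infty$. A point $\lambda\ne0$ lies outside the disc of the theorem exactly when $\kappa\re w<1$.

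Suppose that $\lambda\notin\sigma(K)$ and $\kappa\re w<1$. Proposition~\ref{key}(v) and \eqref{HS} give
\[
|R_\lambda(x,y)|\le Ce^{-(x-y)/2+\nu([y,x))\re w},\qquad y\le x.
\]
For real $\lambda$ this follows from the sub-mean value inequality, since $\re w$ is harmonic. So there is $a\in(0,1)$ such that
\begin{equation}\label{R1}
|R_\lambda(x,y)|\le C\varrho_a(x)/\varrho_a(y),\qquad y\le x .
\end{equation}
Using the symmetry of $R_\lambda$, we deduce that $\int|R_\lambda(x,y)|\varrho_1(y)\,d\nu(y)$ is at most
\begin{multline*}
C\varrho_a(x)\int_{[0,x]}(1+y)^{1-a}\,d\nu(y)\\
+\frac{C}{\varrho_a(x)}\int_{(x,\infty)}(1+y)^{1+a}e^{-y}\,d\nu(y)\le C\varrho_1(x).
\end{multline*}
Thus $R_\lambda$ is bounded on $Y$, and $I+R_\lambda$ is the inverse of $I-wK$ on $Y$.

Conversely, let $\lambda\in\Pi\setminus\R$ and suppose that $I-wK$ is invertible on $Y$. Put $Y_a=\varrho_aL^\infty(\nu)$, so that $Y^*=Y_1$. The operator $\varrho_a^{-1}K\varrho_a$ has kernel
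\[
\frac1{1+e^{y-x}}\Bigl(\frac{1+y}{1+x}\Bigr)^a .
\]
The integrals of its modulus with respect to $d\nu(y)$ are bounded for all $x\ge0$ and all complex $a$ with $|a-1|\le1/2$. So this operator is analytic in $a$ with respect to the operator norm on $L^\infty(\nu)$. Hence $I-wK$ is invertible on $Y_a$ for some $a\in(1/2,1)$.

We have $Y_a\subset L^2$ and $k_y\le\varrho_a/\varrho_a(y)$. Solving $(I-wK)F=wk_y$ in $Y_a$, we obtain \eqref{R1}. The inequality \eqref{low} is valid for every non-real $\lambda$, and together with \eqref{HS} it gives
\[
\nu([y,x))\re w\le a\log\frac{1+x}{1+y}+C .
\]
So $\kappa\re w<1$. Thus all the non-real points of the disc belong to the spectrum, and therefore the whole disc does.
\end{proof}

\section{Self-adjoint Hankel operators}

We need the factorization theorem of Wiener and Masani \cite{WM} in the following form.

\begin{other}\label{C}
A bounded, uniformly positive definite matrix function on the unit circle can be written as $A^*A$, where the entries of $A$ and $A^{-1}$ belong to $H^\infty$.
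\end{other}

\begin{proof}[Proof of Theorem~\ref{univ}]
The case $p=2$ is trivial, and by duality we may assume that $p>2$. Let $P$ be the Riesz projection, and write $T_\varphi f=P(\varphi f)$. By Nehari's theorem \cite{Pe}, $H$ has a symbol $\varphi\in L^\infty$. So $H$ is bounded on every $H^q$, $1<q<\infty$, and $H^*H=T_{|\varphi|^2}-T_{\bar\varphi}T_\varphi$.

(i) For $c>0$, the operator $c+H^*H$ is a Schur complement in the block Toeplitz operator with symbol
\[
\begin{pmatrix}c+|\varphi|^2&\bar\varphi\\ \varphi&1\end{pmatrix}.
\]
This symbol is bounded and uniformly positive definite. By Theorem~\ref{C}, the block operator equals $T_{A^*}T_A$, which is invertible on $H^q\oplus H^q$. Hence $c+H^*H$ is invertible on $H^q$ for all $1<q<\infty$. This proves (i) on the imaginary axis.

Let $\lambda_1\in\Pi\setminus\sigma(|H|;H^2)$ satisfy $\omega_E(\lambda_1)<2/p$. The set $\sigma(|H|;H^2)\setminus E$ is countable, so it carries no harmonic measure. By outer regularity we can choose a closed neighbourhood $F$ of $\sigma(|H|;H^2)\cup\{0\}$ with these properties: $F$ is a finite union of disjoint rectangles centred on $\R$, $\lambda_1\notin F$, and the harmonic measure $\omega$ of $F$ in $\Omega=\Pi\setminus F$ satisfies $\omega(\lambda_1)<2/p$. Choose $q\in(p,\infty)$ so that the harmonic function
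\[
h=\omega/2+(1-\omega)/q
\]
has $h(\lambda_1)=1/p$.

The operators $Q(\lambda)=(\lambda^2-H^*H)^{-1}P$ are uniformly bounded on $L^2$ for $\lambda\in\overline\Omega$. They are uniformly bounded on $L^q$ for imaginary $\lambda\in\partial\Omega$. We now use Stein's interpolation method \cite{St}, in a form suited to a multiply connected domain.

Let $f_1,f_2$ be simple functions on the circle with $\|f_1\|_p=\|f_2\|_{p'}=1$, and put
\begin{gather*}
\Phi(\lambda,\zeta)=\int Q(\lambda)\bigl(|f_1|^{p\zeta}\sgn f_1\bigr)\,|f_2|^{p'(1-\zeta)}\sgn f_2,\\
m(\lambda)=\sup_{\tau\in\R}|\Phi(\lambda,h(\lambda)+i\tau)| .
\end{gather*}
The function $\Phi$ is a finite sum of exponentials $e^{b\zeta}$, $b\in\R$, with coefficients that are bounded and analytic in $\lambda$. So $m$ is bounded and continuous in $\Omega$. Locally $h$ is the real part of an analytic function, so $m$ is locally a supremum of moduli of analytic functions. Hence $m$ is subharmonic.

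The boundary values of $m$ are at most a constant independent of $f_1$ and $f_2$, except possibly at $\infty$ and at the two points where $\partial F$ meets the imaginary axis. The extended maximum principle gives $|\Phi(\lambda_1,1/p)|\le C$. Thus $Q(\lambda_1)$ is bounded on $L^p$, which proves (i).

(ii) Let $\lambda$ lie outside the set on the right-hand side. The function $\omega_E$ is continuous off $E$ and tends to $0$ at the non-zero points of the imaginary axis. So (i) shows that $\lambda'^2-H^2$ is invertible on $H^p$ for all $\lambda'\ne\lambda$ near $\lambda$. The same is then true of its factor $\lambda'-H$. The Riesz projection of $H$ at $\lambda$ on $H^p$ is the restriction of the one on $H^2$, which is zero. Hence $\lambda\notin\sigma(H;H^p)$. The last assertion follows from Theorem~\ref{main}(i).
\end{proof}

To prove sharpness, we place prescribed eigenvalues in a short interval. The next lemma exchanges the roles of $K$ and $W$ in the Lyapunov equation, as is done in inverse problems for Hankel operators \cite{MPT,PT}.

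\begin{lemma}\label{block}
Let $s_1,\dots,s_N$ be distinct positive numbers such that $\sum_{i\ne j}g(s_j,s_i)\le A$ for each $j$. There is a measure $\nu$ with $N$ atoms, carried by an interval of length $2A+2\log N$, such that the eigenvalues of $K$ are $s_1,\dots,s_N$.
\end{lemma}

\begin{proof}
Let $\Sigma=\operatorname{diag}(s_j)$, $a=(\sqrt{s_j})_j$ and $\Gamma=(\sqrt{s_is_j}/(s_i+s_j))_{i,j}$. Then $\Gamma$ is positive definite and $\Sigma\Gamma+\Gamma\Sigma=aa^{\mathsf T}$. We have $\tr\Gamma=N/2$. Cauchy's determinant formula gives
\[
(\Gamma^{-1})_{jj}=2\prod_{i\ne j}\Bigl(\frac{s_i+s_j}{s_i-s_j}\Bigr)^2\le2e^{2A}.
\]
So the eigenvalues $e^{-x_j}$ of $\Gamma$ satisfy $\max x_j-\min x_j\le\log(\tr\Gamma\,\tr\Gamma^{-1})\le2A+2\log N$.

Take a real orthonormal basis of eigenvectors of $\Gamma$ in which $a$ has coordinates $b_j\ge0$. In this basis $\Sigma$ has entries
\[
\frac{b_ib_j}{e^{-x_i}+e^{-x_j}}=\sqrt{m_im_j}\,k(x_i-x_j),\qquad m_j=b_j^2e^{x_j}.
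\]
Since $\Sigma$ is invertible, the $m_j$ are positive and the $x_j$ are distinct. Any translate of $\sum m_j\delta_{x_j}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $E=\{0\}$, take $\mu=0$. Otherwise let $E_l=E\cap[1/l,\infty)$.

Suppose that $E_l$ has positive capacity. Let $\varsigma$ be its Green equilibrium probability measure in $\Pi$, and let $A_l$ be the energy of $\varsigma$. The potential $\int g(\cdot,s)\,d\varsigma(s)$ is at most $A_l$ everywhere, and equals $A_l\omega_{E_l}$ off $E_l$. Let $s_1,\dots,s_N\in E_l$ be Fekete points, that is, points minimizing $\sum_{i\ne j}g(s_i,s_j)$. Their normalized counting measures converge weakly to $\varsigma$. For these facts see \cite[Chapter II]{La} and \cite[Section II.5]{ST}.

By minimality,
\[
\sum_{i\ne j}g(s_j,s_i)\le\int\sum_{i\neq j}g(s,s_i)\,d\varsigma(s)\le NA_l .
\]
Lemma~\ref{block} gives a measure, which we call a block, on a half-open interval $I_{l,N}$ of length $2NA_l+2\log N+1$. For $\lambda\in\Pi\setminus\R$,
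\begin{equation}\label{fek}
\frac{G_{I_{l,N}}(\lambda)}{|I_{l,N}|}=\frac{\sum_jg(\lambda,s_j)}{2NA_l+2\log N+1}\longrightarrow\frac{\omega_{E_l}(\lambda)}2\qquad(N\to\infty).
\end{equation}

To these blocks we add the single atoms of mass $2s$, whose eigenvalue is $s$, where $s$ runs through a countable dense subset of $E\setminus\{0\}$. Arrange all the blocks in a sequence in which each occurs infinitely often. Translate them successively to disjoint intervals in $[0,\infty)$, so far apart that the off-diagonal part of the kernel $k(x-y)$ is square integrable for the resulting measure $\nu$.

Then $K$ is the direct sum of the operators of the blocks, plus a Hilbert--Schmidt operator. It is bounded, and testing it on $\chi_{[x,x+1]}$ shows that $M<\infty$. So $\nu$ comes from a Carleson measure $\mu$, and $E_\mu=E$.

By \eqref{abG} and \eqref{fek}, $\beta\ge\frac12\sup_l\omega_{E_l}=\frac12\omega_E$ in $\Pi\setminus\R$. By the definition of $\beta$ on the real axis, this inequality holds in all of $\Pi$. Theorem~\ref{main}(i) gives one inclusion, and Theorem~\ref{univ}(ii) gives the other.
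\end{proof}

\section{Other spaces and other measures}\label{further}

Let $A^p_a$ be the Bergman space with weight $(1-|z|)^a$. On this space $\h_\mu$ is defined by the integral in Theorem~\ref{A}. We regard $\ell^p$ as a space of Taylor coefficients.

\begin{theorem}
Let $\mu$ be a Carleson measure on $[0,1)$ and let $1<p<\infty$. Let $\mathcal X=\ell^p$ and $\vartheta=1/p'$, or let $\mathcal X=A^p_a$, $-1<a<p-2$, and $\vartheta=(a+2)/p$. Then Theorem~\ref{main} holds on $\mathcal X$ with the following changes: $\theta_p$ is replaced by $\min\{\vartheta,1-\vartheta\}$, the cases $p<2$ and $p>2$ by $\vartheta>1/2$ and $\vartheta<1/2$, and the series by $\sum n^{p(1-\vartheta)-1}|B_n(\lambda)|^p$.
\end{theorem}

\begin{proof}
Let $Z=L^p((1-t)^{p\vartheta-1}d\mu)$, which corresponds under $T$ to $X_{p,1/2-\vartheta}$. The normalized monomials tend to $0$ weakly in $\mathcal X$ and in norm in $Z$. So the proof of Theorem~\ref{main} applies once we know that restriction maps $\mathcal X$ into $Z$, and that the integral in Theorem~\ref{A} maps $Z$ into $\mathcal X$.

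Let $\mathcal X=\ell^p$, and let $c_j$ be the $\ell^p$-norm of the $j$-th dyadic block of coefficients of $f$. For $1-t\asymp2^{-i}$, the bound $t^n\le C\min\{1,2^i/(n+1)\}$ gives
\[
2^{-i\vartheta}|f(t)|\le C\sum_j\min\{2^{(j-i)\vartheta},2^{(i-j)(1-\vartheta)}\}c_j .
\]
Young's inequality gives the first property. The second is the transpose of the first for the exponent $p'$.

Let $\mathcal X=A^p_a$. The first property is the Carleson embedding theorem for Bergman spaces. For the second, let $c_i$ be the $Z$-norm of $f$ on the set where $1-t\asymp2^{-i}$. Since $|1-tz|\asymp|1-z|+1-t$, for $|1-z|\asymp2^{-j}$ we have
\[
2^{-j\vartheta}\int\frac{|f(t)|}{|1-tz|}\,d\mu(t)\le C\sum_i\min\{2^{(i-j)\vartheta},2^{(j-i)(1-\vartheta)}\}c_i .
\]
The set of these $z$ has weighted area at most $C2^{-jp\vartheta}$, so Young's inequality applies again.
\end{proof}

By Widom's theorem \cite{Wi}, the positive Hankel matrices that are bounded on $H^2$ are exactly the matrices $\h_\mu$ with $\mu$ a Carleson measure on $(-1,1)$. For such a measure, let $\mu^+$ be its restriction to $[0,1)$, and let $\mu^-$ be the reflection of its restriction to $(-1,0)$. Let $\beta^\pm$ be the corresponding functions $\beta$.

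\begin{theorem}
Let $\mu$ be a Carleson measure on $(-1,1)$ and let $1<p<\infty$. Then
\[
\sigma(\h_\mu;H^p)=\sigma(\h_\mu;H^2)\cup\{\lambda\in\Pi:\ \max\{\beta^+(\lambda),\beta^-(\lambda)\}\ge\theta_p\}.
\]
The essential spectrum of $\h_\mu$ on $H^p$ is the union of those of $\h_{\mu^+}$ and $\h_{\mu^-}$, and the index of $\lambda-\h_\mu$ is the sum of the two indices.
\end{theorem}

\begin{proof}
Let $Uf(z)=f(-z)$. Then $\h_\mu=A_++A_-$, where $A_+=\h_{\mu^+}$ and $A_-=U\h_{\mu^-}U$. The products $A_+A_-$ and $A_-A_+$ are compact, because they factor through integral operators with the bounded kernel $1/(1+ts)$ between $L^p(\mu^+)$ and $L^p(\mu^-)$. So, modulo compact operators,
\[
(\lambda-A_+)(\lambda-A_-)=(\lambda-A_-)(\lambda-A_+)=\lambda(\lambda-\h_\mu).
\]
This proves the last sentence of the theorem for $\lambda\ne0$. The point $0$ is in the essential spectrum as before.

By duality, assume that $p\ge2$. The two indices are non-positive by Theorem~\ref{main}. So, for $\lambda\ne0$, the operator $\lambda-\h_\mu$ is Fredholm of index zero exactly when $\beta^\pm(\lambda)<\theta_p$ for both signs. In that case $\lambda\notin\sigma_e(\h_\mu;H^2)$. If $\lambda$ is an eigenvalue on $H^2$, it is an eigenvalue of the transpose on $H^{p'}$. If it is not, then $\lambda-\h_\mu$ is invertible on $H^2$ and one-to-one on $H^p$, and hence invertible on $H^p$.
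\end{proof}

\end{document}
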